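\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Maxload}{MaxLoad}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\CR}{CR}

\title{The power of a sample in online load balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs arrive in an order fixed by an adversary. Each must be placed at once on one of its admissible machines, out of $m$ machines in all, and the aim is to keep the maximum load small. Without foresight the optimal competitive ratio is of order $\log m$. We consider a scheduler who is first shown a random $p$-fraction of the jobs. For $(\log\log m)^3/\log m\le p\le 1/2$ we prove that the optimal ratio is $\sqrt{\log m/p}$, up to a factor $O(\sqrt{\log\log m})$. Smaller samples are of almost no use.
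\end{abstract}
\smallskip
\noindent\textbf{Keywords.} Online load balancing, restricted assignment, learning from a sample, thinning, threshold strategy, competitive analysis.

\section{Introduction and Results}

Fix $m$ machines and a rate $p\in(0,1/2]$. An adversary chooses a sequence of $n$ jobs, in which job $t$ has a size $s_t>0$ and a non-empty set $A_t\subseteq[m]$ of admissible machines. Each job is then put in a \emph{sample} $S$, independently with probability $p$, and $S$ is shown to a scheduler as an unordered set. Finally all $n$ jobs arrive in their original order, and each must be placed irrevocably on an admissible machine. Jobs have distinct names, so a sampled job is recognised when it arrives. The scheduler knows $m$ and $p$ and nothing else about the sequence.

A \emph{strategy} is a possibly randomised rule for placing the jobs. The load of a machine is the total size of the jobs placed on it. Write $\Maxload^f$ for the largest final load under the strategy $f$, and $\OPT$ for the smallest maximum load of any assignment. The optimal competitive ratio is
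\[
\CR(m,p)=\inf_f\ \sup_{\text{sequences}}\ \frac{\E\,\Maxload^f}{\OPT}.
\]
We bound it from above by means of a threshold strategy, and from below by a sequence which arrives in stages.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that for all sufficiently large $m$ and all $\frac{(\log\log m)^3}{\log m}\le p\le\frac12$,
\[
c\,\sqrt{\frac{\log m}{p}}\ \le\ \CR(m,p)\ \le\ C\,\sqrt{\frac{\log m\,\log\log m}{p}}\,.
\]
For smaller $p$ we have $c\log m/(\log\log m)^{3/2}\le \CR(m,p)\le C\log m$. The lower bounds hold even for unit jobs with two admissible machines each.
\end{thm}

In particular $\CR(m,p)=(\log m)^{1/2+o(1)}$ for every fixed $p$. The upper bound $C\log m$ is classical and needs no sample \cite{ANR,AAFPW}.

\subsection{Discussion}

\textbf{Load balancing with a sample.}
Azar, Naor and Rom \cite{ANR} showed that without a sample the optimal ratio is $\Theta(\log m)$. Kaplan, Naori and Raz \cite{KNR} proposed revealing a random part of an adversarial input in advance, and Argue, Frieze, Gupta and Seiler \cite{AFGS} brought this idea to load balancing. They obtained a $(1+\eps)$-competitive strategy when $\OPT$ is $\Omega(\eps^{-5}p^{-1}\log^3(m/\eps))$ times the largest job size. Faw, Singla and Wang \cite{FSW} recently treated more general allocation problems, again in a regime of large loads.

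These results leave open the competitive ratio itself, where nothing is assumed about $\OPT$. To our knowledge, for fixed $p$ no upper bound $o(\log m/\log\log m)$ was known, and no lower bound polynomial in $\log m$. Theorem~\ref{thm:main} improves on both.

\textbf{Other random inputs.}
When there is no sample but the order is uniformly random, Im, Kumar, Li, Petety and Purohit \cite{IKLPP} proved the bounds $\Omega(\sqrt{\log m})$ and $O(\log m/\log\log m)$. Neither carries over to our setting. Their algorithm needs the random order, and their hard instance relies on the scheduler having seen only a vanishing fraction of the jobs. When the jobs are independent uniform edges of a known graph, Bansal, Prabhu, Singla and Sundaram \cite{BPSS} obtained the optimal ratio $\Theta(\log\log m)$, by combining thresholds with a greedy rule.

\textbf{Thinning.}
Both halves of our proof grow out of the analysis of two-thinning by Feldheim and Gurel-Gurevich \cite{FG}. Their strategy rejects a suggested bin once it has been suggested $\ell$ times. Rejections are then so rare that a crude secondary allocation absorbs them, and balancing the two contributions produces a square root. Their lower bound follows a shrinking set of bins through successive stages, in each of which the overseer loses either by accepting or by rejecting. Here a machine crosses the threshold with probability $e^{-\Omega(p\ell)}$, and the rejected jobs cost about $\log m/(p\ell)$.

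The new difficulty is that a rejected job is not given a fresh uniform machine. Its alternatives are chosen by the adversary, and rejections are correlated through the sample. We address this in two steps. First, we make suggestions from the sampled \emph{future} and a freshly resampled \emph{past}. Read backwards in time, this makes the rejected jobs sparse in every small fixed set. Second, we shorten the admissible sets online, so that only small fixed sets matter.

Some ingredients are borrowed. Placing a job as in a solution for a random set of jobs which contains it is an idea of Kesselheim, Radke, T\"onnis and V\"ocking \cite{KRTV}. Our fractional solution is a variant of the proportional allocations of \cite{AZM,LLMV}, and our use of exponential potentials follows \cite{AAFPW}.

\textbf{What remains open.}
We do not close the factor $\sqrt{\log\log m}$. It enters because our concentration estimate allows polylogarithmically many jobs to be rejected together.
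\begin{conjecture}
For every fixed $p\le1/2$ we have $\CR(m,p)=\Theta(\sqrt{\log m})$.
\end{conjecture}
Our upper bound also uses that the order is fixed before the sample is drawn, and that the size of a job does not depend on its machine. We expect neither assumption to matter.
\begin{conjecture}
For fixed $p$ the ratio remains $(\log m)^{1/2+o(1)}$ on unrelated machines, even if the order is chosen after the sample is drawn.
\end{conjecture}

\section{Preliminaries}

Throughout, logarithms are natural, $m$ is sufficiently large, and $\gamma=\log m$.

We need two martingale estimates, which are versions of inequalities of Freedman \cite{Fr} and Garsia \cite{Ga}. We state them for a filtration $\F_n\subseteq\F_{n-1}\subseteq\dots\subseteq\F_0$ which runs backwards, as ours will.

\begin{lemma}\label{lem:freedman}
Let $\eta_t$ be $\F_{t-1}$-measurable, with $\E(\eta_t\mid\F_t)\le0$ and $|\eta_t|\le J$. For $0<a\le2V$,
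\[
\Pr\Big(\exists t:\ \sum_{r>t}\eta_r\ge a\ \text{ and }\ \sum_{r>t}\E(|\eta_r|\mid\F_r)\le V\Big)\le e^{-a^2/(4JV)}.
\]
\end{lemma}
\begin{proof}
Put $\theta=a/(2JV)\le1/J$. As $e^x\le1+x+x^2$ for $|x|\le1$, the process
$\exp\sum_{r>t}\big(\theta\eta_r-\theta^2J\,\E(|\eta_r|\mid\F_r)\big)$
is a supermartingale as $t$ decreases. Apply the maximal inequality.
\end{proof}

\begin{lemma}\label{lem:garsia}
Let $\zeta_1,\dots,\zeta_n\ge0$ be random variables, not necessarily adapted, with $\sum_t\zeta_t\le B$. Then
$\E\exp\big(\frac1{2B}\sum_t\E(\zeta_t\mid\F_t)\big)\le2$.
\end{lemma}
\begin{proof}
Let $a_t=\E(\zeta_t\mid\F_t)$ and $z_t=\E(\sum_{r\le t}\zeta_r\mid\F_t)\in[0,B]$. Then
\[
\E(B+z_{t-1}\mid\F_t)=B+z_t-a_t\le(B+z_t)e^{-a_t/2B}.
\]
So $(B+z_t)\exp(\sum_{r>t}a_r/2B)$ is a supermartingale as $t$ decreases. It starts at a value at most $2B$, and $z_0=0$.
\end{proof}

Next we describe a fractional assignment which depends stably on the jobs. Put $\beta=2\gamma^2$. Given a finite set of jobs with weights $u_t\in[0,1]$, let $\lambda=\lambda(u)\in\mathbb R^m$ minimise the strictly convex function
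\[
\frac12\sum_i\lambda_i^2+\frac1\beta\sum_tu_ts_t\log\sum_{k\in A_t}e^{-\beta\lambda_k}.
\]
Equivalently,
\begin{equation}\label{eq:equil}
\lambda_i=\sum_tu_ts_tx_{it},\qquad\text{where}\qquad
x_{it}=x_{it}(u)=\frac{\one\{i\in A_t\}\,e^{-\beta\lambda_i}}{\sum_{k\in A_t}e^{-\beta\lambda_k}}.
\end{equation}
Jobs of weight zero do not affect $\lambda$. The \emph{influence} of job $t$ on machine $i$ is
\[
I_{it}(u)=\sum_ru_rs_r\Big|\frac{\partial x_{ir}}{\partial u_t}\Big|.
\]

\begin{lemma}\label{lem:stable}
Suppose that the jobs have an assignment $\sigma$ of maximum load at most $1$. Then for all $u$, $i$ and $t$,
\[
\lambda_i\le6,\qquad\sum_kI_{kt}\le12\beta,\qquad\sum_ru_rI_{ir}\le72\beta.
\]
\end{lemma}
\begin{proof}
Let $w_i=e^{\gamma\lambda_i}$. Fix a job $t$ and let $k$ minimise $\lambda$ on $A_t$. If $\lambda_i-\lambda_k\le1/\gamma$ then $w_i\le ew_k$. Otherwise
$x_{it}w_i\le e^{-(\beta-\gamma)(\lambda_i-\lambda_k)}w_k\le w_k/m$.
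Hence $\sum_ix_{it}w_i\le4w_k\le4w_{\sigma(t)}$. Multiplying by $u_ts_t$ and summing over $t$ gives $\sum_i(\lambda_i-4)w_i\le0$. Each term of this sum is at least $-4m^4$, and a machine with $\lambda_i>6$ would contribute more than $2m^6$. This proves the first claim.

Let $B_{ik}=\sum_ru_rs_rx_{ir}x_{kr}$. This matrix is symmetric and non-negative, and its $i$-th row sums to $\lambda_i$. The matrix $M=\mathrm{Id}+\beta(\operatorname{diag}\lambda-B)$ is therefore symmetric, with non-positive off-diagonal entries and row sums $1$. So $M$ is invertible and $M^{-1}$ is doubly stochastic. By the implicit function theorem $\lambda$ is smooth in $u$. Writing $d^t=\partial\lambda/\partial u_t$ and differentiating \eqref{eq:equil}, we get
\[
\frac{\partial x_{ir}}{\partial u_t}=-\beta x_{ir}\Big(d^t_i-\sum_kx_{kr}d^t_k\Big),
\qquad d^t=s_tM^{-1}(x_{it})_{i\in[m]}.
\]
Thus $d^t\ge0$, $\sum_id^t_i=s_t\le1$, and every entry of $\sum_tu_td^t=M^{-1}\lambda$ is at most $6$. Moreover
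$I_{it}\le\beta\big(\lambda_id^t_i+\sum_kB_{ik}d^t_k\big)$.
Summing this over $i$ gives the second claim. Summing it over $t$ with weights $u_t$ gives the third.
\end{proof}

\section{Notation}\label{sec:notation}

In this section and the next we assume $(\log\gamma)^3/\gamma\le p\le1/2$. Set
\begin{gather*}
\rho=\gamma^{-2},\qquad\kappa=p/48,\qquad N=\lceil\gamma^{20}\rceil,\qquad K=N+1,\qquad T=\lceil\log_2(2K^2)\rceil,\\
\Delta=e^{\sqrt{p\gamma/T}},\qquad\Gamma=\lceil2K\Delta/\rho\rceil,\qquad D=\lceil2\gamma/\log\Delta\rceil+1,\qquad\ell=\frac T\kappa\log(\Delta K^3).
\end{gather*}
Since $T=\Theta(\log\gamma)$, the assumption on $p$ gives $\log\Delta=\Omega(\log K)$. Consequently
\begin{equation}\label{eq:params}
\ell+D+T=O\Big(\sqrt{\gamma\log\gamma/p}\Big).
\end{equation}

We now define a strategy $f$, intended for sizes in $[\rho,1]$ and $\OPT\le1$. To remove these restrictions later, we allow a fixed set of \emph{extra} jobs. They are handed to the scheduler as if they were sampled, but they never arrive. We number them $n+1,n+2,\dots$

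\medskip\noindent\textbf{Primary allocations.}
Every job handed over in advance receives an independent weight $U_t$. With probability $1/2$ this weight is $1$, and otherwise it is $m^{-3V}$ with $V$ uniform on $[0,1]$. For an unsampled job put $U_t=0$. Then $U_1,\dots,U_n$ are independent with a common law $\nu$.

When job $t$ arrives, form a vector $u$ as follows. Take $u_r=U_r$ for $r>t$, take $u_t=1$, and draw the $u_r$ with $r<t$ afresh from $\nu$, independently. Then draw the \emph{primary allocation} $v_t$ from the distribution $(x_{it}(u))_{i\in[m]}$. This uses only the jobs that have arrived and the handed jobs that have not.

Job $t$ is \emph{rejected} if $\sum_{r<t}s_r\one\{v_r=v_t\}\ge\ell$. Otherwise it is placed on $v_t$. Let $R$ be the set of rejected jobs.

\medskip\noindent\textbf{Lists.}
Every arriving job, rejected or not, is given a \emph{list} $Y_t\subseteq A_t$ by a deterministic procedure which ignores the sample. Each machine belongs to a \emph{layer}, initially $0$. We write $h_i(t)$ for the layer of machine $i$ when job $t$ arrives. For each $h\ge0$ we also keep a set of machines $X_h$, initially empty.

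The \emph{class} of job $t$ is $h=\min_{i\in A_t}h_i(t)$, and its \emph{window} is $\{i\in A_t:h_i(t)\le h+1\}$. If the window has at least $K$ machines, the job is \emph{wide} and $Y_t$ consists of the first $K$ of them. Otherwise the job is \emph{narrow} and $Y_t$ is the whole window. A narrow job of class $h$ is \emph{closed} if its list is contained in $X_h$, and \emph{open} if not. After forming $Y_t$ we apply two rules.
\begin{enumerate}
\item[(i)] A machine which has entered $\Gamma$ lists while in its present layer moves up one layer.
\item[(ii)] Suppose that job $t$ is narrow, of class $h$. Look for a non-empty set $X'$, disjoint from $X_h$ and made of machines from lists of narrow jobs of class $h$, such that adding it to $X_h$ would close open jobs of class $h$ of total size at least $3|X'|$. While such a set exists, add one to $X_h$. Then move every machine of $X_h$ which is still in layer $h$ to layer $h+1$.
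\end{enumerate}

\noindent\textbf{Secondary allocations.}
A rejected wide job is placed on a machine of its list which holds no rejected wide job. If there is none, it is placed anywhere in its list. A rejected narrow job $t$ is placed on a machine $i\in Y_t$ which minimises
\[
\Phi_i(t)=2^{G_i(t)/64-h_i(t)},
\]
where $G_i(t)$ is the total size of the rejected narrow jobs placed on $i$ before time $t$.

\section{Upper bound on \texorpdfstring{$\Maxload^f$}{MaxLoad}}

The upper bound rests on the following estimate.

\begin{propos}\label{prop:upper}
Suppose that all jobs, including the extra ones, have sizes in $[\rho,1]$, and that together they have an assignment of maximum load at most $1$. Then
\[
\Pr\big(\Maxload^f>\ell+2+64(D+T+2)\big)\le m^{-4}.
\]
\end{propos}

We first show that this suffices.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Write $L=\sqrt{\gamma\log\gamma/p}$.

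\emph{Small jobs.} Suppose that all jobs, including the extra ones, have an assignment of maximum load at most $1/4$. Call a job small if $s_t<\rho$. For each small job toss a coin with success probability $s_t/\rho$. Enlarge the job to size $\rho$ if the toss succeeds, and delete it otherwise. Coins of handed jobs are tossed at the start, and the others on arrival. We simulate $f$ on the modified instance.

In the given assignment, the enlarged jobs add a load of mean at most $1/4$ to each machine. By Lemma~\ref{lem:freedman} this load exceeds $3/4$ with probability at most $e^{-\gamma^2/8}$. The coins are independent of the sample, so Proposition~\ref{prop:upper} and \eqref{eq:params} show that all simulated loads are $O(L)$ with probability $1-O(m^{-4})$.

The real jobs are placed as follows. Jobs which are not small follow $f$. Small sampled jobs follow an optimal assignment of the handed jobs. For a small unsampled job $t$, we compute, before tossing its coin, the machine $y_t$ which $f$ would choose if the toss succeeded. We place the job on $y_t$, and keep this step of the simulation only if the toss does succeed.

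Let $\chi_t$ indicate success. Given the past and $y_t$, we have $\E e^{-\chi_t}\le e^{-s_t/2\rho}$. So for each machine $i$, the exponential of $\sum_t\one\{y_t=i\}(s_t/2\rho-\chi_t)$ has mean at most $1$. Hence, except with probability $e^{-\gamma^2/2}$,
\[
\sum_t s_t\one\{y_t=i\}\le1+2\sum_t\rho\chi_t\one\{y_t=i\}.
\]
The last sum is part of the simulated load of $i$. Thus all real loads are $O(L)$ with probability $1-O(m^{-4})$. They never exceed the total size, which is at most $m$, so the expected maximum load is $O(L)$.

\emph{Unknown scale.} Let $\Lambda_t$ be the least number in $2^{\mathbb Z}$ which is at least the optimum of $S\cup[t]$. For each $\Lambda\in2^{\mathbb Z}$, simulate from the start a copy of the strategy above, with sizes divided by $8\Lambda$. Place job $t$ as copy $\Lambda_t$ does.

Fix $\Lambda$, and let $n_\Lambda$ be the largest $t$ for which the first $t$ jobs have optimum at most $\Lambda$. This number is not random. Copy $\Lambda$ is used only up to time $n_\Lambda$, and only if the set $S\setminus[n_\Lambda]$ has optimum at most $\Lambda$. Condition on such a value of this set, and regard its members as extra jobs for the sequence $1,\dots,n_\Lambda$. After scaling, these jobs have optimum at most $1/4$ together. So copy $\Lambda$ contributes $O(L\Lambda)$ to the expected maximum load. Summing over $\Lambda\le2\OPT$ gives $O(L)\cdot\OPT$.
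\end{proof}

For the rest of this section we assume the hypotheses of Proposition~\ref{prop:upper}. In particular there are at most $m/\rho\le m^2$ jobs. The main lemma says that no small fixed set contains many rejected jobs.

\begin{lemma}\label{lem:sparse}
For every fixed $Q\subseteq[n]$ with $|Q|\le e^{\kappa\ell}$ we have $\Pr(|R\cap Q|>N)\le m^{-5}$.
\end{lemma}
\begin{proof}
Let $\F_t$ be generated by the weights $U_r$ and the primary allocations $v_r$ with $r>t$. The weights $U_1,\dots,U_t$ are independent of $\F_t$. Because the past is resampled, $v_t$ is conditionally independent of them given $\F_t$, and
\[
\Pr(v_t=i\mid\F_t)=\E\big(x_{it}(U)\mid\F_t,\,U_t=1\big).
\]
Define
\begin{align*}
a_t(i)&=s_t\Pr(v_t=i\mid\F_t),& e_t(i)&=\E\big(U_ts_tx_{it}(U)\mid\F_t\big),\\
Z_t(i)&=\E\Big(\sum_{r\le t}U_rs_rx_{ir}(U)\ \Big|\ \F_t\Big),&\xi_t(i)&=|Z_{t-1}(i)-Z_t(i)|.
\end{align*}
By Lemma~\ref{lem:stable}, $0\le Z_t(i)\le6$. Since $\Pr(U_t=1)=p/2$,
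\begin{equation}\label{eq:drift}
\E\big(Z_{t-1}(i)\mid\F_t\big)=Z_t(i)-e_t(i),\qquad e_t(i)\ge\tfrac p2\,a_t(i).
\end{equation}

\emph{Step 1: the fluctuations of $Z$.} Given $\F_t$, we can write $Z_{t-1}(i)=\psi_i(U_t)$, where
\[
\psi_i(y)=\E\Big(\sum_{r<t}U_rs_rx_{ir}(U)\ \Big|\ \F_t,\,U_t=y\Big),\qquad
|\psi_i'(y)|\le g_i(y):=\E\big(I_{it}(U)\mid\F_t,\,U_t=y\big).
\]
By \eqref{eq:drift}, $\xi_t(i)\le e_t(i)+|\psi_i(U_t)-\E(\psi_i(U_t)\mid\F_t)|$. We have $\sum_ie_t(i)\le1$, and $\sum_ig_i\le12\beta$ by Lemma~\ref{lem:stable}. Therefore
\begin{equation}\label{eq:jump}
\sum_i\xi_t(i)\le1+12\beta.
\end{equation}
The law $\nu$ has mass $1-p$ at $0$, and density $p/(6\gamma y)$ on $(m^{-3},1)$. Comparing $\psi_i(U_t)$ with $\psi_i(0)$, we obtain
\begin{align*}
b_t(i):=\E(\xi_t(i)\mid\F_t)&\le e_t(i)+2p\int_0^1g_i(y)\,dy\\
&\le e_t(i)+24\beta m^{-3}+12\gamma\,\E\big(U_tI_{it}(U)\mid\F_t\big).
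\end{align*}
Also $a_t(i)\le2\gamma e_t(i)$, because $p\ge1/\gamma$. So $a_t(i)+b_t(i)\le\E(\zeta_t\mid\F_t)$, where
\[
\zeta_t=(1+2\gamma)U_ts_tx_{it}(U)+12\gamma U_tI_{it}(U)+24\beta m^{-3}.
\]
Lemma~\ref{lem:stable} gives $\sum_t\zeta_t=O(\gamma^3)$, which is at most $\gamma^4$. By Lemma~\ref{lem:garsia}, the event
\[
\mathcal A=\Big\{\sum_t\big(a_t(i)+b_t(i)\big)\le\gamma^6\ \text{ for all }i\Big\}
\]
fails with probability at most $2me^{-\gamma^2/2}$.

On $\mathcal A$ we have $\sum_t\Pr(v_t=i\mid\F_t)\le\gamma^6/\rho=\gamma^8$. Apply Lemma~\ref{lem:freedman} to the centred indicators of $\{v_t=i\}$, with $J=1$, $a=\gamma^8$ and $V=2\gamma^8$. This gives
\begin{equation}\label{eq:count}
\Pr\big(\mathcal A,\ \text{and some machine is the primary allocation of more than $2\gamma^8$ jobs}\big)\le me^{-\gamma^8/8}.
\end{equation}

\emph{Step 2: a backward potential.} Let $q=e^{-\kappa\ell}$. We define scores $W_t(i)$ for $t=n,\dots,0$, starting from $W_n\equiv0$. To pass from $t$ to $t-1$, first multiply the score of $v_t$ by $e^{\kappa s_t}$ if it is less than $1$, and call the resulting vector $W'_t$. Then, if $t\in Q$ and the score of $v_t$ is $0$, set it to $q$. The result is $W_{t-1}$.

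Scores grow as $t$ decreases, and they never exceed $2$. Suppose that a job of $Q$ with primary allocation $i$ is rejected. Then the last job of $Q$ with primary allocation $i$ is preceded by primary allocations to $i$ of total size at least $\ell$. Hence $W_0(i)\ge1$.

Put
\[
\eta_t=\sum_i\Big(W'_t(i)\big(6+Z_{t-1}(i)\big)-W_t(i)\big(6+Z_t(i)\big)\Big).
\]
Each job of $Q$ adds at most $12q$ to $\sum_iW(i)(6+Z(i))$ when it sets a score to $q$. As $q|Q|\le1$, it follows that
\begin{equation}\label{eq:potential}
6\sum_iW_t(i)\le12+\sum_{r>t}\eta_r.
\end{equation}
Given $\F_t$, the variable $W'_t(i)$ depends only on $v_t$, and $Z_{t-1}(i)$ depends only on $U_t$. They are thus conditionally independent. Using $e^{\kappa s}\le1+2\kappa s$ for $s\le 1$, and then \eqref{eq:drift} with $6+Z_t(i)\le12$, we get
\begin{align*}
\E\big(W'_t(i)\mid\F_t\big)&\le W_t(i)\big(1+2\kappa a_t(i)\big),\\
\E\big(6+Z_{t-1}(i)\mid\F_t\big)&\le\big(6+Z_t(i)\big)\big(1-2\kappa a_t(i)\big).
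\end{align*}
Hence $\E(\eta_t\mid\F_t)\le0$. Furthermore, since $24\kappa\le1$,
\[
|\eta_t|\le\sum_iW_t(i)\big(s_t\one\{v_t=i\}+\xi_t(i)\big).
\]
By \eqref{eq:jump} this is at most $\gamma^3$, and its conditional mean is $\sum_iW_t(i)(a_t(i)+b_t(i))$.

\emph{Step 3: conclusion.} Suppose that $\mathcal A$ holds and that $\sum_iW_0(i)\ge\gamma^{11}$. Let $\tau$ be the largest $t$ with $\sum_iW_t(i)\ge\gamma^{11}$. By \eqref{eq:potential}, $\sum_{r>\tau}\eta_r\ge\gamma^{11}$. For $r>\tau$ we have $W_r\le W_{\tau+1}$ in every coordinate, so
\[
\sum_{r>\tau}\E(|\eta_r|\mid\F_r)\le\gamma^6\sum_iW_{\tau+1}(i)\le\gamma^{17}.
\]
By Lemma~\ref{lem:freedman}, all this occurs with probability at most $e^{-\gamma^2/4}$.

Outside the three exceptional events, the jobs of $R\cap Q$ have fewer than $\gamma^{11}$ distinct primary allocations, and each of these is shared by at most $2\gamma^8$ jobs by \eqref{eq:count}. Then $|R\cap Q|\le N$. The three probabilities sum to at most $m^{-5}$.
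\end{proof}

The second lemma is deterministic. It says that the lists have bounded overlap and still contain a good assignment.

\begin{lemma}\label{lem:lists}
No machine rises above layer $D$, and each machine belongs to at most $\Gamma(D+1)$ lists. Moreover, there are numbers $z_{it}\ge0$, defined for narrow $t$ and $i\in Y_t$, such that
\[
\sum_{i\in Y_t}z_{it}=1\quad\text{for all narrow }t,\qquad
\sum_{t:\ h_i(t)=h}s_tz_{it}\le8\quad\text{for all }i,h.
\]
\end{lemma}
\begin{proof}
Let $n_h$ be the number of machines which ever reach layer $h$, with $n_{-1}=m$. We shall use that jobs whose admissible machines all lie in a set $X$ have total size at most $|X|$.

A machine passes from layer $h$ to layer $h+1$ by one of the two rules. If it does so by rule (i), it has entered $\Gamma$ lists of jobs of class $h$ or $h-1$. All machines admissible for such jobs reach layer $h-1$, so there are at most $n_{h-1}/\rho$ such jobs. Rule (i) therefore moves at most $Kn_{h-1}/(\rho\Gamma)\le n_{h-1}/(2\Delta)$ machines.

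Rule (ii) moves only machines of the final set $X_h$. The closed jobs of class $h$ have total size at least $3|X_h|$. Each machine admissible for them lies in $X_h$ or reaches layer $h+2$. Hence $3|X_h|\le|X_h|+n_{h+2}$, and so $|X_h|\le n_{h+1}/2$.

Together these bounds give $n_{h+1}\le n_{h-1}/\Delta$. So no machine rises above layer $D$, and rule (i) bounds the number of its lists.

Now fix $h$. Between arrivals, all machines of $X_h$ lie above layer $h$, so a narrow job of class $h$ is open when it arrives. Just before its arrival no set $X'$ qualified for rule (ii), and the job has size at most $1$. So just after its arrival, for every $X'$ disjoint from $X_h$, the open jobs of class $h$ with lists inside $X_h\cup X'$ have total size at most $4|X'|$. By the fractional form of Hall's theorem, the open jobs of class $h$ can then be assigned fractionally, within their lists and outside $X_h$, with loads at most $4$.

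For the jobs which rule (ii) closes at this time, let $z$ be this assignment. It uses only machines which join $X_h$ at this time. For the jobs which are open at the end, use Hall's theorem once more, on the machines which never join $X_h$. Each machine is used on just one of these occasions, so it receives load at most $4$ from class $h$.

Finally, a machine in layer $h$ enters only lists of class $h$ or $h-1$. This gives the bound $8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
A \emph{chain} from a machine $i$ is a sequence of jobs in which the first list contains $i$ and consecutive lists intersect. Let $Q(i)$ be the set of jobs lying on chains of length at most $T$ from $i$. This set is not random, and by Lemma~\ref{lem:lists},
\[
|Q(i)|\le\big(2K\Gamma(D+1)\big)^T\le(\Delta K^3)^T=e^{\kappa\ell}.
\]
By Lemma~\ref{lem:sparse}, with probability at least $1-m^{-4}$ we have $|R\cap Q(i)|\le N$ for all $i$. We assume this from now on.

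Accepted jobs put a load of at most $\ell+1$ on each machine. The list of a rejected wide job has $K=N+1$ machines, and it meets the lists of at most $N$ rejected jobs. So it contains a machine with no rejected wide job, and such jobs add at most $1$ to each load.

It remains to bound the load which rejected narrow jobs put on a given machine $o$. Let $\operatorname{dist}(o)=0$. For $i\ne o$, let $\operatorname{dist}(i)$ be the least length of a chain of rejected narrow jobs from $o$ whose last list contains $i$, or $\infty$ if there is none. Put $\omega_i=2^{-\operatorname{dist}(i)}$.

From any machine, such chains of length at most $T$ reach at most $1+NK\le K^2$ machines. So at most $K^{2r}$ machines have $\operatorname{dist}\le rT$. Since $2^T\ge2K^2$,
\begin{equation}\label{eq:omega}
\sum_i\omega_i\le\sum_{r\ge0}K^{2(r+1)}2^{-rT}\le2K^2\le2^T.
\end{equation}

Let $G_{i,h}$ be the total size of the rejected narrow jobs $t$ which are placed on $i$ and satisfy $h_i(t)\le h$. Define
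\[
\Phi_{i,h}=2^{G_{i,h}/64-h}\quad(h\ge-1),\qquad \Sigma=\sum_i\sum_{h\ge0}\omega_i\Phi_{i,h}<\infty.
\]
Note that $\Phi_{i,-1}=2$, and that $\Phi_i(t)\le\Phi_{i,h}$ whenever $h_i(t)=h$.

To a rejected narrow job $t$ placed on machine $k$, attach the cost $\omega_k\Phi_k(t)(2^{s_t/64}-1)$. The costs of the jobs placed on $i$ while it is in layer $h$ telescope to $\omega_i(\Phi_{i,h}-\frac12\Phi_{i,h-1})$. The total cost is therefore $\frac12\Sigma-\sum_i\omega_i$.

On the other hand, for every $i\in Y_t$ we have $\Phi_k(t)\le\Phi_i(t)$ and $\omega_k\le2\omega_i$. As $2^x-1\le x$ on $[0,1]$, the cost of job $t$ is at most
\[
\frac{s_t}{32}\sum_{i\in Y_t}z_{it}\,\omega_i\Phi_i(t).
\]
By Lemma~\ref{lem:lists}, the total cost is at most $\frac8{32}\Sigma$. Comparing the two expressions and using \eqref{eq:omega}, we get $\Sigma\le4\sum_i\omega_i\le2^{T+2}$. In particular $\Phi_{o,D}\le2^{T+2}$, that is, $G_{o,D}\le64(D+T+2)$. Adding the three contributions proves the proposition.
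\end{proof}

\section{Lower bound on \texorpdfstring{$\Maxload^g$ for any strategy $g$}{MaxLoad for any strategy}}

Here $p\in(0,1/2]$ is arbitrary.

\begin{propos}\label{prop:lower}
Let $d\ge1$ be an integer, let $k=\lceil100d^2e^{2pd}\rceil$, and suppose that $m\ge2k^{d+1}$. For every strategy $g$ there is a sequence of unit jobs, each with two admissible machines, such that $\OPT=1$ and
\[
\Pr(\Maxload^g\ge d)\ge9/10.
\]
\end{propos}

Since $\log(2k^{d+1})=O(pd^2+d\log 2d)$, we may take $d$ of order
\[
\min\Big\{\sqrt{\frac{\log m}p},\ \frac{\log m}{\log\log m}\Big\}.
\]
This yields both lower bounds in Theorem~\ref{thm:main}.

We build the sequence at random. The machines we use are words over the alphabet $[k]$. Words of length $d+1$ are \emph{workers}, and words of lengths $1,\dots,d$ are \emph{hubs}. There are at most $2k^{d+1}$ of them. For each hub $w$ choose an independent uniform letter $c_w$. Define $\varphi(w)=w$ for a worker and, recursively, $\varphi(w)=\varphi(wc_w)$ for a hub. Thus $\varphi(w)$ is always a worker.

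For each hub $w$ and each letter $c$ there is a unit job $(w,c)$, admissible for $w$ and for $\varphi(wc)$. The jobs arrive in $d$ stages, by decreasing length of $w$, and in lexicographic order within a stage. So in each stage the surviving workers form groups of size $k$, each group shares a new hub, and one random worker of each group survives.

Place $(w,c_w)$ on $w$, and every other job $(w,c)$ on $\varphi(wc)$. A worker then receives a job only in a stage in which it fails to survive. Hence $\OPT=1$.

For $a\in[k]$ let $w_1=a$ and $w_{r+1}=w_rc_{w_r}$. The worker $\varphi(a)$ is admissible for exactly $d$ jobs, namely $(w_r,c_{w_r})$ for $r\in[d]$. Call $a$ \emph{hidden} if none of them is sampled. Call the pair $(a,r)$ \emph{deflected} if $a$ is hidden, the job $(w_r,c_{w_r})$ is placed on the hub $w_r$, and this hub receives fewer than $d$ jobs in all.

\begin{lemma}\label{lem:deflect}
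For any strategy, each pair $(a,r)$ is deflected with probability at most $d/k$.
\end{lemma}
\begin{proof}
Condition on the letters $c_{w_1},\dots,c_{w_{r-1}}$, which determine $w=w_r$. Condition further on all other letters except $c_w$, on the names of the sampled jobs, and on the random choices of the strategy. The letter $c_w$ is still uniform.

The only jobs whose admissible sets depend on $c_w$ are $(w_j,c_{w_j})$ for $j<r$, and they arrive after the stage of $w$. If one of them is sampled, then $a$ is not hidden. Otherwise, nothing which the strategy sees up to the end of that stage depends on $c_w$. The set of letters $c$ for which $(w,c)$ is placed on $w$ is then determined. Deflection requires this set to have fewer than $d$ elements and to contain $c_w$, which has probability at most $d/k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The number of hidden letters is binomial, with mean $k(1-p)^d\ge ke^{-2pd}\ge100d^2$. By Chebyshev's inequality it is less than $50d^2$ with probability at most $1/25$. By Lemma~\ref{lem:deflect} the expected number of deflected pairs is at most $d^2$. So there are $50d^2$ or more of them with probability at most $1/50$.

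Hence, with probability at least $9/10$, some hidden $a$ belongs to no deflected pair. Either all $d$ jobs of $\varphi(a)$ are placed on $\varphi(a)$, or one of them is placed on a hub which receives at least $d$ jobs. In both cases $\Maxload^g\ge d$. By averaging, some fixed choice of the letters $c_w$ attains the same probability.
\end{proof}

\end{document}
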